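\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\oX}{\overline X}
\newcommand{\oV}{\overline V}
\newcommand{\om}{\overline m}
\newcommand{\orho}{\overline\rho}
\newcommand{\tD}{\widetilde D}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tw}{\widetilde w}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}

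\title{The noise threshold for uniform-in-time propagation of chaos\\ in Consensus-Based Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerber, Hoffmann, Kim and Vaes proved uniform-in-time propagation of chaos for Consensus-Based Optimization (CBO) with a bounded Lipschitz objective $f$, when the noise strength $\sigma$ is exponentially small in $A=\alpha(\sup f-\inf f)$. We show that $\sigma^2\lesssim 1/A$ suffices, with the Monte Carlo rate and with the supremum over time inside the expectation. This order is optimal: for both isotropic and anisotropic noise, we construct examples with $\sigma^2$ of order $1/A$ in which the mean-field dynamics rotates forever and uniform-in-time propagation of chaos fails. In the whole range of mean-square stability, we show that mean-field consensus implies a uniform-in-time estimate for the truncated error. Finally, we obtain uniform-in-time estimates for the unmodified algorithm with unbounded objectives, including at fixed noise for all large $\alpha$.
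\end{abstract}

\section{Introduction}

\subsection{Overview}

Consensus-Based Optimization \cite{PTTM,CJLZ} searches for the minimum of a function $f$ with a swarm of particles. Each particle is attracted to a weighted average of the swarm, and is perturbed by a noise proportional to its distance from that average. The weights are $e^{-\alpha f}$, and the method locates the minimizer accurately only when $\alpha$ is large. Much of the convergence theory \cite{CCTT,FKR} concerns the limit of infinitely many particles. To apply it to long runs of a finite swarm, one needs a mean-field estimate that is uniform in time.

For the unmodified algorithm, such an estimate was proved by Gerber, Hoffmann, Kim and Vaes \cite{GHKV}. It requires $f$ to be bounded and the noise to be exponentially small in $\alpha$. The noise condition in the mean-field theory of \cite{FKR}, by contrast, does not involve $\alpha$. One might therefore hope for a uniform-in-time estimate under that condition alone. We show that this is false, determine the order of the true threshold, and identify what must be assumed beyond it.

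\subsection{Mathematical setting}

Fix $f\colon\R^d\to\R$, $\alpha>0$ and $\sigma\ge0$. The particle system is
\begin{equation}\label{eq:cbo}
dX^j_t=-(X^j_t-m_t)\,dt+\sigma S(X^j_t-m_t)\,dW^j_t,\qquad
m_t=\mathcal M_\alpha\Bigl(\frac1J\sum_{k=1}^J\delta_{X^k_t}\Bigr),\qquad j=1,\dots,J,
\end{equation}
where $\mathcal M_\alpha(\mu)=\int xe^{-\alpha f}d\mu\big/\int e^{-\alpha f}d\mu$ and the $W^j$ are independent Brownian motions in $\R^d$. The noise is either isotropic, $S(x)=|x|I_d$, or anisotropic, $S(x)=\operatorname{diag}(x)$. We put $\tau=d$ in the first case and $\tau=1$ in the second. The initial positions are i.i.d.\ with law $\orho_0$ and are independent of the Brownian motions. The synchronously coupled mean-field particles solve
\begin{equation}\label{eq:mf}
d\oX^j_t=-(\oX^j_t-\om_t)\,dt+\sigma S(\oX^j_t-\om_t)\,dW^j_t,\qquad
\om_t=\mathcal M_\alpha\bigl(\Law(\oX^j_t)\bigr),\qquad \oX^j_0=X^j_0 .
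\end{equation}
The following assumption, also used in \cite{CLS}, is in force throughout.

\begin{assumption}\label{ass}
The function $f$ is bounded below, and $w:=e^{-\alpha(f-\inf f)}$ is globally Lipschitz with a constant $L>0$.
\end{assumption}

It holds for Lipschitz functions that are bounded below, and for smooth functions such as the Rastrigin function that grow at least like a power of $|x|$ and have polynomially bounded gradient.

The coefficients of \eqref{eq:cbo} are locally Lipschitz with linear growth, so \eqref{eq:cbo} is well posed. If $X,X'\in L^2$ have weighted means $m,m'$, then
\[
\E[w(X')]\,(m'-m)=\E[(X'-X)w(X')]+\E\bigl[(X-m)(w(X')-w(X))\bigr].
\]
Since $\E w(X')$ is bounded below on bounded subsets of $L^2$, the weighted mean is Lipschitz on such subsets. Picard iteration then gives a unique maximal solution of \eqref{eq:mf}. It is global unless its second moment blows up, which cannot happen for bounded $f$. We call the solution \emph{bounded} if it is global and $\sup_t\E|\oX_t|^2<\infty$. It \emph{reaches consensus} if it is global and $\E|\oX_t-x_\infty|^2\to0$ for some $x_\infty\in\R^d$. Unless $\orho_0$ is a Dirac mass, consensus requires $\tau\sigma^2<2$; see \eqref{eq:var}.

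\subsection{Propagation of chaos}

Finite-time estimates for CBO with the Monte Carlo rate were obtained in \cite{FKR} on an event of high probability, and in \cite{GHV} without this restriction. Both use the synchronous coupling of McKean and Sznitman \cite{Sz}. Uniform-in-time estimates were first proved for modified dynamics, with a rescaled drift in \cite{HK} and with a cut-off in \cite{BEZ}.

The closest earlier result is \cite[Theorem 2.1]{GHKV}, which builds on ideas of Malrieu \cite{Ma}. It gives $\sup_t\E|X^j_t-\oX^j_t|^2\le C/J$ when $f$ is bounded and Lipschitz, $\orho_0$ has all moments, and
\begin{equation}\label{eq:old}
\sigma^2<\frac{2}{(6+3\tau)(1+e^{A/2})^2},\qquad A=\alpha(\sup f-\inf f).
\end{equation}
Its authors ask for the treatment of unbounded objectives and for a better dependence on $\alpha$. Ha, Hoffmann and Kim \cite{HHK} extend the method to second-order CBO with bounded $f$, and leave the same two questions open.

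Choi, Lee and Song \cite{CLS} allow unbounded $f$ in a model with scalar noise and with a positive constant added to the weight. Their uniform-in-time theorem needs $\sigma^2\lesssim1/\Lambda_\alpha$, where the weight ratio $\Lambda_\alpha$ plays the role of $e^A$. For the same model they also prove convergence near a nondegenerate minimizer with high probability, at fixed noise, by a convex trapping argument. That result is the closest to Theorem~\ref{thm:unb}(b) below, but it is not a uniform-in-time mean-field estimate. Table~\ref{tab} summarizes the situation for the unmodified dynamics.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
 & Objective & Noise & Quantity bounded by $C/J$\\\hline
\cite{GHKV} & bounded & $\sigma^2\lesssim e^{-A}/\tau$ & $\sup_t\E|D^j_t|^2$\\
Theorem \ref{thm:main} & bounded & $\sigma^2\lesssim1/(\tau+A)$ & $\E\sup_t|D^j_t|^2$\\
Theorem \ref{thm:unb}(a) & strongly convex plus bounded & $\sigma\lesssim1/\alpha$ for large $\alpha$ & $\E\sup_t|D^j_t|^2$\\
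Theorem \ref{thm:crit}(a) & any, given consensus & $\tau\sigma^2<2$ & $\E[1\wedge\sup_t|D^j_t|^2]$\\
Theorem \ref{thm:unb}(b) & nondegenerate minimizer & fixed, all large $\alpha$ & $\E[1\wedge\sup_t|D^j_t|^2]$
\end{tabular}
\caption{Uniform-in-time estimates for \eqref{eq:cbo}, with $D^j=X^j-\oX^j$.}\label{tab}
\end{table}

\subsection{Our contributions}

We replace \eqref{eq:old} by $7\sigma^2(\tau+A)\le1$, with a stronger conclusion and only four moments. We then prove that the order $1/A$ cannot be improved. In particular, no noise threshold independent of $\alpha$ works for all bounded Lipschitz objectives. The obstruction is a failure of consensus in the mean-field equation, and for bounded objectives and bounded solutions it is the only obstruction to a truncated estimate. This criterion leads to our results for unbounded objectives.

\paragraph{Plan of the paper.}
Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:concl} lists what remains open. Section~\ref{sec:aux} contains the moment bounds and the two counterexamples. Appendix~\ref{app} recalls the form of Schilder's theorem that we use.

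\subsection{Notation}
\begin{itemize}
\item For a family $y=(y^j)_{j\le J}$, we write $\av y=\frac1J\sum_jy^j$ and $|y|_p=\av{|y|^p}^{1/p}$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\cP_q$ is the set of laws with finite $q$-th moment.
\item $D^j=X^j-\oX^j$, $\ \cE_t=|D_t|_2^2$, $\ \oV_t=\E|\oX_t-\E\oX_t|^2$, and $\osc f=\sup f-\inf f$.
\item $\lambda=2-\tau\sigma^2$ and $\kappa_p=\sigma\sqrt{(p-2+\tau)/2}$.
\item $M$ is a continuous local martingale and $C$ is a constant independent of $t$ and $J$. Both may change from line to line. BDG stands for the Burkholder--Davis--Gundy inequality, whose constants do not depend on the dimension.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Uniform-in-time propagation of chaos}

\begin{theorem}\label{thm:main}
Let $f$ be bounded and Lipschitz, let $A=\alpha\osc f$, and let $\orho_0\in\cP_4$. Suppose that
\begin{equation}\label{eq:new}
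7\sigma^2(\tau+A)\le1,
\end{equation}
or more generally that
\begin{equation}\label{eq:p}
\kappa_p\,(1+e^{A/p})<1\quad\text{for some }p\ge2.
\end{equation}
Then the mean-field solution reaches consensus, and
\begin{equation}\label{eq:full}
\E\Bigl[\sup_{t\ge0}|X^j_t-\oX^j_t|^2\Bigr]\le\frac CJ\qquad\text{for all }J\ge1.
\end{equation}
The constant depends only on $\tau,\sigma,p,A,\alpha\Lip(f)$ and the fourth moment of $\orho_0$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:new} gives \eqref{eq:p} with $p=A+2$, because $(1+e)^2<14$. Condition \eqref{eq:old} gives \eqref{eq:p} with $p=2$, so the whole range of \cite{GHKV} is covered. For anisotropic noise, the dimension enters only through the moment of $\orho_0$.
\end{remark}

\subsection{A criterion in the whole range of mean-square stability}

\begin{theorem}\label{thm:crit}
Let $\tau\sigma^2<2$, and let $\orho_0\in\cP_q$ for some $q>2$.
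\begin{enumerate}
\item[(a)] If the mean-field solution reaches consensus, then for all $J\ge1$
\begin{equation}\label{eq:trunc}
\E\Bigl[1\wedge\sup_{t\ge0}\cE_t\Bigr]+\E\Bigl[1\wedge\sup_{t\ge0}|X^j_t-\oX^j_t|^2\Bigr]\le\frac CJ.
\end{equation}
\item[(b)] If $f$ is bounded, and the mean-field solution is bounded but does not reach consensus, then
\[
\inf_{J\ge2}\ \sup_{t\ge0}\ \E[1\wedge\cE_t]>0 .
\]
\end{enumerate}
\end{theorem}

\subsection{Optimality of the noise threshold}

\begin{theorem}\label{thm:sharp}
There are absolute constants $K,\sigma_0>0$ and $d_0$ with the following property. Let the noise be anisotropic with $d\ge d_0$, or isotropic with $d=2$. For all $\sigma\in(0,\sigma_0]$ and $\alpha>0$, there are a bounded Lipschitz $f$ and a law $\orho_0\in\cP_8$ such that
\[
\sigma^2\,\alpha\osc f\le K\qquad\text{and}\qquad\inf_{J\ge2}\ \sup_{t\ge0}\ \E|X^j_t-\oX^j_t|^2>0 .
\]
In the anisotropic case, $\orho_0$ has moments of all orders.
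\end{theorem}

Let $\sigma_*(A)$ be the largest number such that \eqref{eq:full} holds for all $\sigma<\sigma_*(A)$, all $\orho_0\in\cP_4$ and all Lipschitz $f$ with $\alpha\osc f\le A$. In the settings of Theorem~\ref{thm:sharp}, we conclude that
\[
\frac1{7(\tau+A)}\le\sigma_*(A)^2\le\frac KA\qquad\text{for }A\ge K/\sigma_0^2 .
\]

\subsection{Unbounded objective functions}

\begin{theorem}\label{thm:unb}
\begin{enumerate}
\item[(a)] Let $f=g+h$, where $g\in C^2$ satisfies $\mu I\le\nabla^2g\le\Lambda I$ with $\mu>0$, and $h$ is bounded and Lipschitz. If $\orho_0\in\cP_4$ and
\begin{equation}\label{eq:gh}
240\,\sigma^2\,(\tau+\alpha\osc h)\,\bigl(\Lambda+\alpha\Lip(h)^2\bigr)\le\mu,
\end{equation}
then the mean-field solution reaches consensus and \eqref{eq:full} holds.
\item[(b)] Suppose that $\inf_{|x-x_*|\ge r}f(x)>f(x_*)$ for all $r>0$, and that $f$ is $C^2$ near $x_*$. Suppose that $H=\nabla^2f(x_*)$ satisfies
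\begin{equation}\label{eq:H}
\sigma^2\tr\bigl(S(y)HS(y)\bigr)<2\,y\cdot Hy\qquad\text{for all }y\ne0.
\end{equation}
Let $\orho_0\in\cP_q$ with $q>2$ and $x_*\in\operatorname{supp}\orho_0$. Then for all sufficiently large $\alpha$, the mean-field solution reaches consensus at a point $x_\alpha$ and \eqref{eq:trunc} holds. Moreover, $x_\alpha\to x_*$ as $\alpha\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:H} does not involve $\alpha$. It holds if $H$ is positive definite and $\tau\sigma^2$ is less than twice the ratio of its smallest to its largest eigenvalue. If $H$ is a positive multiple of the identity, as for the Rastrigin function, it is exactly $\tau\sigma^2<2$.
\end{remark}

\subsection{Comments on the proof strategy}

From \cite{GHKV} we take the splitting of the coupling error into its average and its centered part, and the observation that the weighted and ordinary means differ only at second order near consensus. The other ingredients are the following.
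\begin{itemize}
\item \textbf{Stopping the coupling.} While $\cE_t$ is small, the nonlinear terms are absorbed by the dissipation, whatever the value of $\alpha$. Only the mean-field particles have to concentrate. What happens after the stopping time is controlled with the strong Markov property.
\item \textbf{Moments of order $A$.} Reweighting changes an $L^p$ norm by at most $e^{A/p}$, which is bounded for $p\approx A$. Condition \eqref{eq:p} says that the rate $\lambda_p$ of \cite{GHKV} is positive, and related trade-offs between $p$ and $\alpha$ appear in \cite{CLS,HHK}. We apply the $L^p$ bound only to the part of the solution generated by the noise, so $\orho_0$ need not have $p$ moments.
\item \textbf{Motion driven by the tails.} Multiplicative noise creates heavy tails, as noted in \cite{FRRS}. Weights of size $e^{K/\sigma^2}$ let these tails determine the weighted mean, and we arrange for them to pull it around a circle. Noise-induced periodicity in other McKean--Vlasov equations goes back to Scheutzow \cite{Sch}.
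\end{itemize}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

The main step needs neither small noise nor a bounded objective.

\begin{proposition}\label{prop:stop}
Let $\tau\sigma^2<2$ and $\orho_0\in\cP_q$ with $q>2$. Suppose that the mean-field solution reaches consensus. For each $J$ there is a stopping time $\vartheta$, symmetric in the particles, such that $\cE_t\le1$ for $t\le\vartheta$ and
\[
\P(\vartheta<\infty)+\E\bigl\langle\sup\nolimits_{t\le\vartheta}|D_t|^2\bigr\rangle\le C/J .
\]
\end{proposition}

\begin{proof}
Decreasing $q$ if necessary, we may assume $\kappa_q<1$. Put $\xi^j=\oX^j-\om$. By Lemma~\ref{lem:decay}, $\|\xi^j_t\|_q\le s_t:=s_0e^{-\gamma t}$ for some $s_0,\gamma>0$, and the paths of $\oX$ are bounded. Hence $z:=\frac14\E\inf_tw(\oX_t)$ is positive. Set
\[
\ell=\frac Lz,\qquad\eps=\min\Bigl\{1,\frac{\lambda}{20\ell}\Bigr\},\qquad
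\vartheta=\inf\bigl\{t:\ \cE_t\ge\eps^2\ \text{ or }\ \av{w(X_t)}\le z\bigr\}.
\]
Write $b=\av D$, $\tD^j=D^j-b$ and $v=m-\om-b$. Then $\cE=|b|^2+|\tD|_2^2$ and
\[
dD^j=-(\tD^j-v)\,dt+dN^j,\qquad dN^j=\sigma\bigl(S(\xi^j+\tD^j-v)-S(\xi^j)\bigr)dW^j .
\]
Let $\mathcal D=|\tD-v|_2^2=|\tD|_2^2+|v|^2$. It\^o's formula and \eqref{eq:S} give
\begin{equation}\label{eq:ito}
d\cE\le\bigl(-\lambda|\tD|_2^2+2|b||v|+2|v|^2\bigr)dt+dM,\qquad d[M]\le4\sigma^2\cE\,\mathcal D\,dt .
\end{equation}

\paragraph{Bounding $v$.}
Since $X^j-\om-b=\xi^j+\tD^j$ and $\av\tD=0$,
\begin{equation}\label{eq:v}
\av{w(X)}\,v=\bigl\langle\tD\,(w(X)-w(\om+b))\bigr\rangle+\bigl\langle\xi\,(w(X)-w(\oX))\bigr\rangle+\av{\xi\,w(\oX)} .
\end{equation}
Let $R_t=s_tJ^{1/(2q-2)}$, and split $|\xi^j|=\hat\xi^j+\check\xi^j$ with $\hat\xi^j=|\xi^j|\wedge R_t$. Because $0<w\le1$,
\[
|w(X^j)-w(\om+b)|\le L|\tD^j|+L\hat\xi^j+(L\check\xi^j)^{1/2},\qquad
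|\xi^j|\,|w(X^j)-w(\oX^j)|\le L\hat\xi^j|D^j|+\check\xi^j .
\]
By the Cauchy--Schwarz and Young inequalities, the norm of \eqref{eq:v} is at most
\[
2L|\tD|_2^2+2L|\hat\xi|_2\sqrt\cE+2\av{\check\xi}+|\av{\xi w(\oX)}|.
\]
For $t<\vartheta$ we have $\cE\le1$ and $\av{w(X)}\ge z$, so
\begin{equation}\label{eq:v2}
|v|\le2\ell|\tD|_2^2+4\ell s_t\sqrt\cE+\frac{\eta_t}z,\qquad
\eta_t:=2L\bigl(|\hat\xi|_2-2s_t\bigr)_++2\av{\check\xi}+|\av{\xi w(\oX)}| .
\end{equation}

\paragraph{Bounding $\eta$.}
We claim that $\E\eta_t^2\le Cs_t^2/J$. The vectors $\xi^jw(\oX^j)$ are i.i.d.\ and centered, which handles the last term. The variable $\av{\check\xi}$ has variance at most $s_t^2/J$ and mean at most $s_t^qR_t^{1-q}=s_t/\sqrt J$. Finally, the variables $(\hat\xi^j/R_t)^2$ are independent and lie in $[0,1]$, and their sum $\Sigma$ has mean at most $n_J:=J^{(q-2)/(q-1)}$. Thus $\E e^\Sigma\le e^{2n_J}$, and
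\[
\E\bigl(|\hat\xi|_2-2s_t\bigr)_+^2\le R_t^2\,\P(\Sigma>4n_J)\le R_t^2e^{-2n_J}\le Cs_t^2/J .
\]

\paragraph{Conclusion.}
For $t<\vartheta$, both $|b|$ and $|\tD|_2$ are at most $\sqrt\cE\le\eps$. Using \eqref{eq:v2}, $s_t\le s_0$ and $2\sqrt\cE\,\eta_t\le s_t\cE+\eta_t^2/s_t$, we obtain
\[
2|b||v|+3|v|^2\le(4\ell\eps+36\ell^2\eps^2)|\tD|_2^2+C\bigl(s_t\cE+\eta_t^2/s_t\bigr).
\]
The first coefficient is at most $\lambda/2$, and $\lambda/2\le1$. So \eqref{eq:ito} becomes
\begin{equation}\label{eq:closed}
d\cE+\tfrac\lambda2\mathcal D\,dt\le C\bigl(s_t\cE+\eta_t^2/s_t\bigr)dt+dM\qquad(t<\vartheta).
\end{equation}
Since $s$ is integrable, Gr\"onwall's inequality gives $\sup_t\E\cE_{t\wedge\vartheta}+\E\int_0^\vartheta\mathcal D\,dt\le C/J$. Let $\cE^*=\sup_{t\le\vartheta}\cE_t\le1$. Taking the supremum in \eqref{eq:closed} and using BDG,
\[
\E\cE^*\le\frac CJ+C\,\E\Bigl[\Bigl(\cE^*\int_0^\vartheta\mathcal D\,dt\Bigr)^{1/2}\Bigr]\le\frac CJ+\frac12\E\cE^* .
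\]
Hence $\E\sup_{t\le\vartheta}|b_t|^2\le\E\cE^*\le C/J$. Next, $d\tD^j=-\tD^jdt+d(N^j-\av N)$, so \eqref{eq:sup} and Doob's inequality give
\[
\E\av{\sup\nolimits_{t\le\vartheta}|\tD_t|^2}\le C\,\E\int_0^\vartheta\mathcal D\,dt\le C/J.
\]

If $\vartheta<\infty$, then either $\cE^*=\eps^2$ or $\av{\inf_tw(\oX_t)}\le z+L\eps\le2z$. The first event has probability at most $C/J$ by Markov's inequality. The second does by Chebyshev's inequality, since it concerns an average of i.i.d.\ variables in $[0,1]$ with mean $4z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:p} gives $\kappa_2<1/2$. Hence $\lambda>0$ and $\kappa_4^2\le3\kappa_2^2<1$. By Lemmas~\ref{lem:apriori} and~\ref{lem:decay}, the mean-field solution reaches consensus and $\|\sup_t|\oX_t|\|_4\le C$. Apply Proposition~\ref{prop:stop} with $q=4$, and put $B=\{\vartheta<\infty\}$ and $\Xi=\av{\sup_t|\oX_t|^2}$. On $B$ we have $|X_\vartheta|_2^2\le2+2\Xi$. The strong Markov property and \eqref{eq:apriori} yield
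\[
\E\bigl[1_B\av{\sup\nolimits_{t\ge\vartheta}|D_t|^2}\bigr]\le C\,\E[1_B(1+\Xi)]
\le C\,\P(B)(1+\E\Xi)+C\sqrt{\P(B)\operatorname{Var}\Xi}\le\frac CJ,
\]
because $\operatorname{Var}\Xi\le C/J$. Adding the estimate before $\vartheta$ and using exchangeability proves \eqref{eq:full}. The stated dependence of the constant follows from $w\ge e^{-A}$, $\Lip(w)\le\alpha\Lip(f)$ and the dependence recorded in the two lemmas.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}

Part (a) follows from Proposition~\ref{prop:stop} and exchangeability. We prove (b). By Lemma~\ref{lem:decay}, $\inf_t\oV_t>0$. In particular $\sigma>0$, by \eqref{eq:var}.

\paragraph{The finite swarm collapses or spreads out.}
Fix $J$ and let $V=|X-\av X|_2^2$. It\^o's formula gives
\[
dV\le\bigl(-\lambda V+\tau\sigma^2|m-\av X|^2\bigr)dt+dM .
\]
Jensen's inequality gives $|m-\av X|^2\le e^AV$, and the argument for \eqref{eq:var} gives $|m-\av X|\le Le^AV$. So there is $v_0>0$ such that $e^{\lambda t/2}V_t$, stopped when $V$ reaches $v_0$, is a nonnegative supermartingale. From any configuration with $V\le v_0/2$, it follows that $V_t\to0$ with probability at least $1/2$.

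Now start from any configuration with $V\le R$. For both types of noise we can write $y=S(y)e(y)$ with $|e(y)|^2\le d$. By Girsanov's theorem, for each $k>0$ there is a measure $\Q$ under which the drift on $[0,1]$ is $-(1+k)(X^j-m)$, and $\E(d\Q/d\P)^2\le e^{Jdk^2/\sigma^2}$. For $k$ large in terms of $R$,
\[
\E_\Q V_1\le R\,e^{-2k+\tau\sigma^2e^A}\le v_0/4 .
\]
Thus $\Q(V_1\le v_0/2)\ge1/2$, and Cauchy--Schwarz gives $\P(V_1\le v_0/2)\ge\frac14e^{-Jdk^2/\sigma^2}$. The probability that $V_t\to0$ is therefore bounded below on each set $\{V\le R\}$. By the Markov property and L\'evy's zero--one law, almost surely $V_n\to0$ or $V_n\to\infty$ along the integers.

\paragraph{Conclusion.}
Let $V'_n=|\oX_n-\av{\oX_n}|_2^2$. This sequence is tight, and $\sqrt{\cE_n}\ge|\sqrt{V_n}-\sqrt{V_n'}|$. Hence
\[
\liminf_n\E[1\wedge\cE_n]\ge\inf_n\E[1\wedge V_n'] .
\]
For $J\ge2$ we have $\E V'_n=(1-1/J)\oV_n\ge\frac12\inf_t\oV_t$. Take $q>2$ with $\kappa_q<1$ and $\orho_0\in\cP_q$. Since $\om_t-\E\oX_t$ is bounded, \eqref{eq:Yq} gives $\E(V_n')^{q/2}\le\|\oX_n-\E\oX_n\|_q^q\le C$. So the variables $V_n'$ are uniformly integrable in $n$ and $J$, and $\E[1\wedge V_n']$ is bounded below independently of both. \qed

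\subsection{Proof of Theorem \ref{thm:sharp}}

Lemmas~\ref{lem:aniso} and~\ref{lem:iso} provide a Lipschitz weight $\mathsf w$ with $\sup\mathsf w/\inf\mathsf w\le e^{K/\sigma^2}$, and an initial law, for which the mean-field solution is bounded and does not reach consensus. Take $f=-\alpha^{-1}\log\mathsf w$ and apply Theorem~\ref{thm:crit}(b), noting that $\E|D^j_t|^2=\E\cE_t$. For anisotropic noise with $d>d_0$, let $f$ ignore the extra coordinates and start them at zero. \qed

\subsection{Proof of Theorem \ref{thm:unb}}

Condition \eqref{eq:gh} gives $\kappa_2<1/2$, and Lemma~\ref{lem:apriori} covers this case. So the proof of Theorem~\ref{thm:main} also proves (a).

For (b), take $x_*=0$ and $f(0)=0$. Since $H\ge0$, condition \eqref{eq:H} forces $H>0$. Summing \eqref{eq:H} over the basis vectors gives $\tau\sigma^2<2$. By Theorem~\ref{thm:crit}(a), it suffices to prove the claims about the mean-field solution. As in \cite{CCTT}, we follow the expected weight in time. Below, $\xi=\oX-\om$, the constants do not depend on $\alpha$, and $\alpha$ is large.

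\paragraph{The expected weight is almost increasing.}
Let $\chi$ be a smooth cut-off equal to one on the unit ball, and set
\[
g(x)=\tfrac12x\cdot Hx+\chi(x/r)\bigl(f(x)-\tfrac12x\cdot Hx\bigr).
\]
As $r\to0$, $\nabla^2g\to H$ uniformly. By \eqref{eq:H} we can fix $r,c>0$ such that $g$ is strongly convex and
\[
(\nabla g(x)-\nabla g(x-y))\cdot y-\tfrac{\sigma^2}2\tr\bigl(S(y)\nabla^2g(x)S(y)\bigr)\ge c|y|^2\qquad\text{for all }x,y .
\]
Choose $\beta>0$ with $f,g\ge2\beta$ on $\{|x|\ge r\}$, and $R>0$ with $g\le\beta/2$ on $\{|x|\le R\}$. Put $\tw=e^{-\alpha g}$ and $\tZ_t=\E\tw(\oX_t)$. Dropping a nonnegative term in It\^o's formula,
\[
\tZ'\ge\alpha c\,\E[\tw|\xi|^2]+\alpha\nabla g(\om)\cdot\E[\tw\xi].
\]
We have $\E[w\xi]=0$ and $|\tw-w|\le e^{-2\alpha\beta}1_{|x|>r}$. If $|\om|\le r/2$, then $|\xi|\le2|\xi|^2/r$ on $\{|\oX|>r\}$. In that case
\begin{equation}\label{eq:Z}
\tZ'/\alpha\ge c\,\E[\tw|\xi|^2]-Ce^{-2\alpha\beta}\|\xi\|_2^2 .
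\end{equation}

\paragraph{Localization.}
Let $[0,T)$ be the maximal interval on which the solution exists with $\tZ_t>\tZ_0/2$ and $\|\oX_t\|_2<\|\oX_0\|_2+1$. Since $0\in\operatorname{supp}\orho_0$, we have $\tZ_0=e^{-o(\alpha)}$. So $\E w(\oX_t)\ge\tZ_0/4$ on $[0,T)$, and for every $\eps>0$,
\[
|\om_t|\le\eps+C\exp\bigl(o(\alpha)-\alpha\inf\nolimits_{|x|\ge\eps}f\bigr).
\]
Thus $\delta_\alpha:=\sup_{t<T}|\om_t|\to0$ as $\alpha\to\infty$, and \eqref{eq:Z} applies on $[0,T)$. It\^o's formula and Young's inequality give
\begin{equation}\label{eq:loc}
\|\oX_t\|_2^2\le e^{-\lambda t/2}\|\oX_0\|_2^2+C\delta_\alpha^2\qquad(t<T).
\end{equation}
Hence there is $t_0$, independent of $\alpha$, such that $\P(|\oX_t|>R)\le\lambda/16$ for $t_0\le t<T$.

\paragraph{Conclusion.}
For $t_0\le t<T$, split $\E\xi$ according to whether $|\oX|\le R$. This gives
\[
\oV'=-\lambda\|\xi\|_2^2+2|\E\xi|^2\le-\tfrac{3\lambda}4\|\xi\|_2^2+4e^{\alpha\beta/2}\E[\tw|\xi|^2].
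\]
Combining with \eqref{eq:Z}, we obtain
\[
\frac d{dt}\Bigl(\oV-\frac{4e^{\alpha\beta/2}}{c\alpha}\tZ\Bigr)\le-\frac\lambda2\|\xi\|_2^2 .
\]
Since $\tZ\le1$ and $\|\xi\|_2\le C$ on $[0,T)$, it follows that $\int_0^T\|\xi\|_2^2\,dt\le Ce^{\alpha\beta/2}$. Inserting this in \eqref{eq:Z} yields
\[
\tZ_t\ge\tZ_0-C\alpha e^{-3\alpha\beta/2}\ge\tfrac34\tZ_0\qquad(t<T).
\]
With \eqref{eq:loc}, this forces $T=\infty$. The solution is then bounded and $\int_0^\infty\oV\,dt<\infty$, so it reaches consensus by Lemma~\ref{lem:decay}. Finally, $|x_\alpha|\le C\delta_\alpha$ by \eqref{eq:loc}. \qed

\section{Conclusion and perspectives}\label{sec:concl}

Over bounded Lipschitz objectives, the noise threshold for uniform-in-time propagation of chaos is of order $(\alpha\osc f)^{-1/2}$. For a fixed objective and initial law the situation can be much better, as Theorem~\ref{thm:unb}(b) shows.

Several questions remain. We have not determined the best constant in the threshold. The counterexamples do not cover isotropic noise with $d\ne2$ or anisotropic noise in low dimension. We have not tried to improve the dependence of the prefactor $C$ on $\alpha$. Finally, we do not know whether the truncation in Theorem~\ref{thm:unb}(b) can be removed, or whether \eqref{eq:H} can be replaced by $\tau\sigma^2<2$ for every positive definite Hessian.

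\section{Proof of auxiliary results}\label{sec:aux}

For both types of noise,
\begin{equation}\label{eq:S}
\|S(x)-S(y)\|_{\rm F}^2\le\tau|x-y|^2,\qquad\|S(x)-S(y)\|_{\rm op}\le|x-y| .
\end{equation}
If $dY=-Y\,dt+dN$ with $N_0=0$, then $Y_t=e^{-t}Y_0+N_t-\int_0^te^{s-t}N_s\,ds$. Therefore
\begin{equation}\label{eq:sup}
\sup_{s\le t}|Y_s|\le|Y_0|+2\sup_{s\le t}|N_s| .
\end{equation}

\subsection{Moment bounds}

\begin{lemma}\label{lem:lin}
Let $p\ge2$ and $dY^j=-Y^jdt+\sigma\bigl(S(U^j+\Gamma^j)-S(U^j)\bigr)dW^j$. Suppose that the processes are adapted and that $Y^j,\Gamma^j$ have locally bounded $p$-th moments. Then, in integrated form,
\[
\frac d{dt}\E|Y|_p^2\le-2\E|Y|_p^2+2\kappa_p^2\,\E|\Gamma|_p^2,\qquad
\frac d{dt}\|Y^j\|_p^2\le-2\|Y^j\|_p^2+2\kappa_p^2\|\Gamma^j\|_p^2 .
\]
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{eq:S},
\[
d|Y^j|^p\le p\bigl(-|Y^j|^p+\kappa_p^2|Y^j|^{p-2}|\Gamma^j|^2\bigr)dt+dM .
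\]
Let $F=\eps+\av{|Y|^p}$. H\"older's inequality and the concavity of $x\mapsto x^{2/p}$ give
\[
dF^{2/p}\le\bigl(-2F^{2/p}+2\eps^{2/p}+2\kappa_p^2|\Gamma|_p^2\bigr)dt+dM.
\]
Localize, take expectations and let $\eps\to0$. For the second inequality, use $F=\eps+\E|Y^j|^p$.
\end{proof}

\begin{lemma}[Bounds from an arbitrary configuration]\label{lem:apriori}
Assume the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:unb}(a). For all $J$ and $x\in(\R^d)^J$, the solution of \eqref{eq:cbo} started from $x$ satisfies
\begin{equation}\label{eq:apriori}
\E\av{\sup\nolimits_{t\ge0}|X_t|^2}+\E\int_0^\infty|X_t-m_t|_2^2\,dt\le C(1+|x|_2^2).
\end{equation}
The mean-field solution is global, and $\sup_t\|\oX_t\|_2^2+\int_0^\infty\oV_t\,dt\le C(1+\|\oX_0\|_2^2)$. In the setting of Theorem~\ref{thm:main}, $C$ depends only on $\tau,\sigma,p,A$.
\end{lemma}

\begin{proof}
Define $a$ by $\dot a=m-a=:u$ and $a_0=0$. Then $Y^j=X^j-a$ solves
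\[
dY^j=-Y^jdt+\sigma S(Y^j-u)\,dW^j .
\]
Let $P^j$ solve the same equation, with the same $u$ and with $P^j_0=0$. Put $Q^j=Y^j-P^j$.

Fix $T<\infty$ and $\gamma\in[0,1)$ with $k:=\kappa_p/\sqrt{1-\gamma}<1$. Denote by $\mathsf P,\mathsf Q,\mathsf U,\mathsf R$ the norms of $|P|_p$, $|Q|_2$, $|u|$ and $|X-m|_2$ in $L^2(\Omega\times[0,T];\,\P\otimes e^{2\gamma t}dt)$. They are finite, since the initial condition is deterministic and the coefficients have linear growth. Lemma~\ref{lem:lin}, applied to $Q$ with exponent $2$ and to $P$ with exponent $p$, gives
\begin{equation}\label{eq:PQ}
\mathsf Q\le C|x|_2,\qquad\mathsf P\le k(\mathsf P+\mathsf U).
\end{equation}
By \eqref{eq:sup} and Doob's inequality,
\begin{equation}\label{eq:supY}
\E\av{\sup\nolimits_{t\le T}|Y_t|^2}\le C(|x|_2^2+\mathsf R^2).
\end{equation}
It therefore suffices to bound $\mathsf R^2$ and $\E\sup_{t\le T}|a_t|^2$ by $C(1+|x|_2^2)$, uniformly in $T$. Let $\theta^j=w(X^j)/\av{w(X)}$, so that $m=\av{\theta X}$.

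\paragraph{Bounded objectives.}
Choose $\gamma>0$ so small that $k(1+e^{A/p})<1$. Since $\theta^j\le e^A$, Jensen's inequality gives
\[
|u|=|\av{\theta Y}|\le e^{A/p}|P|_p+e^{A/2}|Q|_2 .
\]
With \eqref{eq:PQ}, this yields $\mathsf P+\mathsf U\le C|x|_2$. We conclude from $\mathsf R\le\mathsf P+\mathsf Q+\mathsf U$ and $\E\sup|a|^2\le\E(\int_0^T|u|\,dt)^2\le\mathsf U^2/(2\gamma)$.

\paragraph{The case $f=g+h$.}
Normalize $\min g=0$, and take $A=\alpha\osc h$, $p=A+2$ and $\gamma=0$. Then $k^2=(\tau+A)\sigma^2/2\le1/16$. From \eqref{eq:PQ} and $\mathsf U\le\mathsf R+\mathsf P+\mathsf Q$ we get
\begin{equation}\label{eq:PR}
\mathsf P^2\le8k^2(\mathsf R^2+\mathsf Q^2).
\end{equation}
Let $G=\av{g(X)}$ and $\psi(s)=\log\av{e^{-s(h-\av h)}}$, where functions are evaluated at the particles. The Gibbs variational principle, applied to $-\alpha f$ and to $-\alpha(h-\av h)$, gives
\[
\alpha\av{\theta f}+\av{\theta\log\theta}\le\alpha\av f,\qquad
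\alpha\av h-\alpha\av{\theta h}-\av{\theta\log\theta}\le\psi(\alpha).
\]
Adding these and using convexity, $g(m)\le\av{\theta g}\le G+\psi(\alpha)/\alpha$. We have $\psi(0)=\psi'(0)=0$. For $s\le\alpha$, $\psi''(s)$ is the variance of $h$ under a density bounded by $e^A$. Since $|h(X^j)-h(a)|\le\Lip(h)|P^j+Q^j|$, it follows that
\[
g(m)-G\le\alpha\Lip(h)^2\bigl(e^2|P|_p^2+e^A|Q|_2^2\bigr).
\]
Strong convexity gives $\nabla g(X^j)\cdot(m-X^j)\le g(m)-g(X^j)-\frac\mu2|X^j-m|^2$. Using also $\Lambda\tau\sigma^2\le\mu/2$ and $|\nabla g|^2\le2\Lambda g$, we obtain
\begin{equation}\label{eq:G}
dG\le\Bigl(\alpha\Lip(h)^2\bigl(e^2|P|_p^2+e^A|Q|_2^2\bigr)-\frac\mu4|X-m|_2^2\Bigr)dt+dM,
\end{equation}
with $d[M]\le CG|X-m|_2^2\,dt$. By \eqref{eq:gh}, $8e^2k^2\alpha\Lip(h)^2\le\mu/8$. Integrating \eqref{eq:G} and using \eqref{eq:PR} therefore gives $\mathsf R^2+\mathsf P^2\le C(1+|x|_2^2)$. BDG and Young's inequality then give the same bound for $\E\sup_{t\le T}G_t$. Since $|a|^2\le C(1+G+|Y|_2^2)$, \eqref{eq:supY} completes the proof of \eqref{eq:apriori}.

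\paragraph{The mean-field process.}
Take $T$ smaller than the maximal existence time, and replace averages over $j$ by expectations. Then $u$ is deterministic and continuous, so $P$ has all moments. The same steps apply, with the second inequality of Lemma~\ref{lem:lin} and no martingale term in \eqref{eq:G}. The bound is uniform in $T$ and excludes blow-up.
\end{proof}

\begin{lemma}[Consensus is exponential]\label{lem:decay}
Let $\tau\sigma^2<2$. The mean-field solution reaches consensus if and only if it is bounded and $\inf_t\oV_t=0$. In that case, if $q\ge2$, $\kappa_q<1$ and $\orho_0\in\cP_q$, then
\[
\|\oX_t-\om_t\|_q\le Ce^{-\gamma t},\qquad\bigl\|\sup\nolimits_t|\oX_t|\bigr\|_q\le C .
\]
Here $C,\gamma>0$ depend only on $\tau,\sigma,q,L$, a lower bound on $\inf_t\E w(\oX_t)$, and upper bounds on $\|\oX_0\|_q$ and $\int_0^\infty\oV dt$.
\end{lemma}

\begin{proof}
The two conditions are clearly necessary. Assume them. Boundedness gives $\inf_t\E w(\oX_t)>0$. Let $a=\E\oX$, $Y=\oX-a$ and $u=\om-a=\dot a$. It\^o's formula and the identity $\E[w(\oX)]\,u=\E[Y(w(\oX)-w(a))]$ give
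\begin{equation}\label{eq:var}
\oV'=-\lambda\oV+\tau\sigma^2|u|^2,\qquad|u|\le L\oV/\E w(\oX).
\end{equation}
So $\oV'\le-\lambda\oV+C\oV^2$, and $\oV$ decays exponentially once it is small. Thus $\oV$ is integrable, and $\oV_t\le\oV_0\exp(-\lambda t+C\int_0^\infty\oV)$. Hence $|u_t|\le Ce^{-\lambda t}$ and $a$ converges, which proves consensus. By Lemma~\ref{lem:lin},
\begin{equation}\label{eq:Yq}
\frac d{dt}\|Y\|_q^2\le-2\|Y\|_q^2+2\kappa_q^2\bigl(\|Y\|_q+|u|\bigr)^2 .
\end{equation}
As $\kappa_q<1$, this gives the exponential decay in $L^q$. The last bound follows from \eqref{eq:sup}, BDG and Minkowski's inequality.
\end{proof}

\subsection{A non-convergent solution: anisotropic noise}

\begin{lemma}\label{lem:aniso}
There is an integer $n$ such that the following holds for anisotropic noise in dimension $d_0=2n$ and all small $\sigma>0$. There are a Lipschitz weight with values in $[e^{-n/\sigma^2},2]$ and an initial law with all moments, for which the mean-field solution is bounded and does not reach consensus.
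\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbf C$ and write $x=(x_1,\dots,x_n)\in\mathbf C^n$. Let $\Pi$ be the projection onto the disc of radius $3$, and define
\[
s(x)=\frac1n\sum_kx_k,\qquad\hat s(x)=\frac1n\sum_k\Pi(x_k),\qquad\Theta(a)=\frac{(1+i)a}{\max\{|a|,1/2\}} .
\]
The map $\Theta$ is $3$-Lipschitz and bounded by $\sqrt2$. Put $\delta=1/100$ and $\eps=\delta/200$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,\delta/4]$ and to $0$ on $[\delta/2,\infty)$. The weight is
\[
\mathsf w=e^{-n/\sigma^2}+\phi,\qquad\phi(x)=\chi\bigl(|s(x)-\Theta(\hat s(x))|\bigr).
\]
One large block is enough to move $s$, while moving $\hat s$ takes a positive fraction of the blocks. The weight therefore selects points at which $\hat s$ is near the current mean $a$ and $s$ is near $\Theta(a)$.

Let $\zeta$ be the planar process
\[
d\zeta_r=-(\zeta_r-m_r)\,dr+\sigma\operatorname{diag}(\zeta_r-m_r)\,dW_r,\qquad\zeta_{-20}=e^{-20i},
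\]
where $m_r=(1+i)e^{ir}$ for $-20\le r<0$. Take $\orho_0=\Law(\zeta_0)^{\otimes n}$, which has all moments. By uniqueness and symmetry under permutations of the blocks, $\om_t$ has the form $(m_t,\dots,m_t)$. This defines $m_t$, and hence $\zeta_t$, for $t\ge0$. Then $\oX_t$ has law $\Law(\zeta_t)^{\otimes n}$, and $m_t=\E[(s\mathsf w)(\oX_t)]/\E\mathsf w(\oX_t)$.

Let $a=\E\zeta$ and $u=m-a=\dot a$. For $r<0$ we have $a_r=e^{ir}$ and $m_r=\Theta(a_r)$. Fix $t\ge0$ and assume that
\begin{equation}\label{eq:boot}
|m_r-\Theta(a_r)|\le\delta\qquad\text{for }-20\le r<t .
\end{equation}
We will show that $|m_t-\Theta(a_t)|\le3\delta/4$. Below, $c$ and $C$ are absolute constants, and $\sigma$ is small in terms of $n$ only. Under \eqref{eq:boot}, the derivative of $|a|$ is within $\delta$ of $1-|a|$. Hence, on $[-20,t)$,
\begin{equation}\label{eq:rot}
\bigl||a|-1\bigr|\le\delta,\qquad\bigl|u-ia/|a|\bigr|\le2\delta,\qquad\tfrac12\le\tfrac d{dr}\arg a\le2 .
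\end{equation}

\paragraph{Concentration of $\hat s$.}
Inequality \eqref{eq:Yq} holds for $\zeta-a$, with $|u|\le2$ and zero initial value. It gives $\|\zeta_r-a_r\|_p\le3\sigma\sqrt p$ for $r\le t$ and $2\le p\le1/(2\sigma^2)$. With $p=(\eps/(3e\sigma))^2$, we get $\P(|\zeta_t-a_t|>\eps)\le e^{-p}$. If $|\hat s(x)-a_t|>6\eps$, then more than $\eps n$ blocks satisfy $|x_k-a_t|>\eps$. So for some $c\in(0,1)$,
\begin{equation}\label{eq:up}
\P\bigl(|\hat s(\oX_t)-a_t|>6\eps\bigr)\le2^ne^{-p\eps n}\le e^{-cn/\sigma^2}.
\end{equation}

\paragraph{The cost of one large coordinate.}
In this paragraph, $\zeta,a,m,u,W$ denote one of the two real coordinates. We claim that
\begin{equation}\label{eq:steer}
\P(|\zeta_t-y|\le1)\ge e^{-C(\log n)^2/\sigma^2}\qquad\text{whenever }10\le|y|\le3n .
\end{equation}
Suppose $y>0$; the other case is symmetric. By \eqref{eq:rot}, $[t-20,t)$ contains an interval $[r_0,r_0+\frac12]$ on which $u\le-\frac12$. Set $\psi_r=(1+y-a_t)^{2(r-r_0)}-1$ on this interval, and $\psi_r=y-a_t\ge8$ afterwards. The path $\gamma=a+\psi$ goes from $a_{r_0}$ at time $r_0$ to $y$ at time $t$. It satisfies
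\[
\gamma-m=\psi-u\ge(1+\psi)/2,\qquad|\dot\gamma|\le C(1+\psi)\log n.
\]
So $v=\dot\gamma/(\gamma-m)$ obeys $|v|\le C\log n$. Let $\Q$ be the measure under which $d\widetilde W=dW-\sigma^{-1}(1+v)1_{[r_0,t]}\,dr$ is a Brownian motion. On $[r_0,t]$,
\[
d(\zeta-\gamma)=v(\zeta-\gamma)\,dr+\sigma\bigl((\zeta-\gamma)+(\gamma-m)\bigr)d\widetilde W,\qquad\E_\Q|\zeta_{r_0}-\gamma_{r_0}|^2\le C\sigma^2 .
\]
Gr\"onwall's inequality gives $\E_\Q|\zeta_t-y|^2\le C_n\sigma^2\le\frac12$, so $\Q(|\zeta_t-y|\le1)\ge\frac12$. Since $\E(d\Q/d\P)^2\le e^{C(\log n)^2/\sigma^2}$, the Cauchy--Schwarz inequality proves \eqref{eq:steer}.

\paragraph{Conclusion.}
Choose $y\in\R^2$ within distance $15$ of $a_t+n(\Theta(a_t)-a_t)$, with both coordinates of modulus in $[10,3n]$. Suppose that $|x_1-y|\le2$ and that $|x_k-a_t|\le\eps$ for $k\ge2$. Then $|s(x)-\Theta(a_t)|\le\eps+17/n$ and $|\hat s(x)-a_t|\le\eps+5/n$, so $\phi(x)=1$ if $n$ is large. The real coordinates of $\oX_t$ are independent, and the condition on the blocks $k\ge2$ has probability at least $1/2$. By \eqref{eq:steer},
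\[
\E\phi(\oX_t)\ge e^{-C(\log n)^2/\sigma^2}.
\]
On $\{\phi>0\}$ we always have $|s-\Theta(a_t)|\le4$. If also $|\hat s-a_t|\le6\eps$, then $|s-\Theta(a_t)|\le\delta/2+18\eps\le3\delta/5$. Moreover, $\E|s(\oX_t)-\Theta(a_t)|\le4$. With \eqref{eq:up}, these bounds give
\[
|m_t-\Theta(a_t)|\le\frac{3\delta}5+8\exp\Bigl(\frac{C(\log n)^2-cn}{\sigma^2}\Bigr).
\]
Fix $n$ so large that $C(\log n)^2<cn$. For small $\sigma$ the right-hand side is at most $3\delta/4$, uniformly in $t$. Since $m$ is continuous on $[0,\infty)$, \eqref{eq:boot} holds for all $t$. The solution is therefore bounded, and by \eqref{eq:rot} its mean does not converge.
\end{proof}

\subsection{A rotating solution: isotropic noise}

\begin{lemma}\label{lem:iso}
There are absolute constants $\omega,K>0$ such that the following holds for isotropic noise in $\R^2=\mathbf C$ and all small $\sigma>0$. There are a radial Lipschitz weight with values in $[1,e^{K/\sigma^2}]$ and a random variable $Y\in L^8$ such that the mean-field solution started from $\Law(Y)$ has law $\Law(e^{i\omega t}Y)$ and weighted mean $e^{i\omega t}$. This solution is bounded and does not reach consensus.
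\end{lemma}

\begin{proof}
Let $B$ be a planar Brownian motion, viewed as complex valued. Define
\[
U(h)=\int_0^\infty e^{-(1+i\omega)t+h_t}\,dt,\qquad U=U(\sigma B),\qquad Y=1-i\omega U .
\]
The variable $U$ is a complex version of the exponential functional studied by Dufresne \cite{Du}. We have $\E U=1/(1+i\omega)$, and $U\in L^8$ for $\sigma<1/2$ by Minkowski's inequality.

\paragraph{Reduction to one equation.}
Let $Z_0$ be a copy of $-i\omega U$ independent of $B$, and put
\[
Z_t=e^{-(1+i\omega)t+\sigma B_t}Z_0-i\omega\int_0^te^{-(1+i\omega)(t-s)+\sigma(B_t-B_s)}\,ds .
\]
Reversing $B$ on $[0,t]$ shows that $Z_t$ has the law of $-i\omega U$. Holomorphic functions of $B$ have no It\^o correction, so $\oX_t=e^{i\omega t}(1+Z_t)$ satisfies
\[
d\oX_t=(\oX_t-e^{i\omega t})(-dt+\sigma\,dB_t).
\]
By L\'evy's characterization, the noise equals $\sigma|\oX_t-e^{i\omega t}|\,dW_t$ for a planar Brownian motion $W$. Thus $\oX$ solves \eqref{eq:mf} for a radial weight $\mathsf w$ as soon as
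\begin{equation}\label{eq:balance}
\E[\mathsf w(Y)U]=0 .
\end{equation}
Its mean $e^{i\omega t}/(1+i\omega)$ does not converge. To solve \eqref{eq:balance}, we show that the argument of $U$ is concentrated near $-\omega\log R$ on the event $|U|\approx R$.

\paragraph{A real variational problem.}
Let $I(h)=\frac12\int_0^\infty|\dot h|^2dt$ and $\Phi(r)=2(\log r+1/r-1)$. For real $h$ with $h_0=0$ and $I(h)<\infty$, we claim that
\begin{equation}\label{eq:real}
I(h)\ge\Phi\Bigl(\int_0^\infty e^{-t+h_t}dt\Bigr).
\end{equation}
Indeed, $\varrho_t=\int_t^\infty e^{-(s-t)+h_s-h_t}ds$ tends to $1$ by dominated convergence, and $\dot\varrho=\varrho-1-\dot h\varrho$. So
\[
-\frac d{dt}\Phi(\varrho)=2(1-1/\varrho)\dot h-2(1-1/\varrho)^2\le\tfrac12\dot h^2,
\]
and integration gives \eqref{eq:real}. Equality holds when $\dot h=2(1-1/\varrho)$. This is the case for the paths $h^s$, $s\ge0$, defined by
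\[
e^{-t+h^s_t}=\frac{\cosh^2(s/2)}{\cosh^2((t-s)/2)},\qquad\text{for which }\varrho_t=1+e^{s-t}.
\]
Hence $I(h^s)=\Phi(1+e^s)$. Using $\cos(\omega(t-s))\ge1-\omega^2(t-s)^2/2$, we also get
\begin{equation}\label{eq:comp}
(1-C\omega^2)(1+e^s)\le|U(h^s)|\le1+e^s .
\end{equation}

\paragraph{The mass of an annulus.}
For $k\in\{1,2,3\}$, let $T=2\pi k/(3\omega)$ and $R=e^T$, with $\omega$ small. Let $\phi_k$ be a radial Lipschitz function with values in $[0,1]$. We take it equal to $1$ when $|y|/\omega\in[(1+\omega^2)R,2R]$, and to $0$ when $|y|/\omega\notin[R,3R]$. Note that $|Y|/\omega$ and $|U|$ differ by at most $1/\omega\le\omega^2R$. In particular, $\phi_k(Y)>0$ implies $(1-\omega^2)R\le|U|\le4R$.

Choose $s$ with $1+e^s=(1+(C+3)\omega^2)R$, where $C$ is the constant in \eqref{eq:comp}. Then $1-i\omega U(h^s)$ lies in the interior of $\{\phi_k=1\}$. Since $\Phi'(r)\le2/r$, the lower bound in Appendix~\ref{app} gives
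\begin{equation}\label{eq:low}
\liminf_{\sigma\to0}\sigma^2\log\E\phi_k(Y)\ge-\Phi(R)-C_1\omega^2
\end{equation}
with an absolute constant $C_1>0$.

\paragraph{The phase on the annulus.}
Let $h=h^{(1)}+ih^{(2)}$ satisfy
\begin{equation}\label{eq:near}
|U(h)|\ge(1-\omega^2)R,\qquad I(h)\le\Phi(R)+2C_1\omega^2 .
\end{equation}
Then $U_0:=\int_0^\infty e^{-t+h^{(1)}_t}dt\ge(1-\omega^2)R$. By \eqref{eq:real}, $I(h^{(1)})\ge\Phi(R)-4\omega^2$. It follows that $I(h^{(2)})\le C\omega^2$, so $|h^{(2)}_t|\le C\omega\sqrt t$. Also $I(h^{(1)})\le2T$, so $h^{(1)}_t\le2\sqrt{Tt}$ and
\[
e^{-t+h^{(1)}_t}\le R\,e^{-(\sqrt t-\sqrt T)^2}.
\]
As $\omega\to0$, the times with $|t-T|>T^{3/4}$ therefore contribute $o(R)$ to $U(h)$ and to $U_0$. At the remaining times, the phase $-\omega t+h^{(2)}_t$ equals $-\omega T+O(\omega^{1/4})$. Thus $U(h)=e^{-i\omega T}U_0(1+o(1))$, uniformly over \eqref{eq:near}. Fix $\omega$ so small that \eqref{eq:near} implies $|\arg(e^{i\omega T}U(h))|<\pi/20$ for $k=1,2,3$.

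\paragraph{Conclusion.}
By the upper bound in Appendix~\ref{app},
\[
\limsup_{\sigma\to0}\sigma^2\log\P\Bigl(|U|\ge(1-\omega^2)R,\ |\arg(e^{i\omega T}U)|\ge\frac\pi{20}\Bigr)\le-\Phi(R)-2C_1\omega^2 .
\]
By \eqref{eq:low}, this probability is negligible compared with $\E\phi_k(Y)$. For small $\sigma$, the vector $v_k=\E[\phi_k(Y)U]$ therefore has argument within $\pi/12$ of $-2\pi k/3$, and $|v_k|\ge e^{-4\pi/(\omega\sigma^2)}$. The three vectors divide the plane into sectors with angles in $[\pi/2,5\pi/6]$. Since $|\E U|\le1$, we can write
\[
-\E U=\sum_{k=1}^3c_kv_k,\qquad0\le c_k\le2e^{4\pi/(\omega\sigma^2)} .
\]
The weight $\mathsf w=1+\sum_kc_k\phi_k$ satisfies \eqref{eq:balance} and the required bound.
\end{proof}

\appendix
\section{Schilder's theorem on the half-line}\label{app}

Let $\mathcal C$ be the space of continuous paths $h\colon[0,\infty)\to\R^2$ with $h_0=0$ and $h_t/t\to0$, normed by $\sup_t|h_t|/(1+t)$. Schilder's theorem \cite[Theorem 1.3.27]{DS} states that, for $O\subset\mathcal C$ open and $F\subset\mathcal C$ closed,
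\[
\liminf_{\sigma\to0}\sigma^2\log\P(\sigma B\in O)\ge-\inf_OI,\qquad
\limsup_{\sigma\to0}\sigma^2\log\P(\sigma B\in F)\le-\inf_FI .
\]
Here $I(h)=\frac12\int_0^\infty|\dot h|^2dt$ if $h$ is absolutely continuous, and $I(h)=\infty$ otherwise. The map $h\mapsto U(h)$ is continuous on $\mathcal C$ by dominated convergence. The two bounds therefore apply to preimages under $U$ of open and closed subsets of $\mathbf C$.

\end{document}
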